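\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Large data decay in KP-II models]{Monotonicity and decay of large data in Kadomtsev--Petviashvili II models without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the KP-II equations on $\R^2$ with dispersion of order $\alpha+1$, where $\frac43<\alpha\le 6$. This family contains the classical and the fifth order equations, and is known to be integrable only for $\alpha=2$. For every datum in $L^2$ we prove that the mass in the region $x+y^2/4t>\eps t$ tends to zero as $t\to\infty$, along all times. Thus no part of a solution, however large, can outrun the linear waves. The result follows from a monotonicity formula and a global in time Kato smoothing estimate, both valid without smallness and uniform on balls of $L^2$. The main ingredient is an interaction virial estimate in the transverse variable, which controls the focusing cubic term on long time intervals.
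\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setting}
We consider real solutions $u=u(t,x,y)$ of the KP-II equations with generalized dispersion
\begin{equation}\label{KP}
\partial_tu-D_x^\alpha\partial_xu+\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\qquad (x,y)\in\R^2,\qquad \tfrac43<\alpha\le6.
\end{equation}
Here $D_x^\alpha$ and $\partial_x^{-1}$ are the Fourier multipliers $|\xi|^\alpha$ and $(i\xi)^{-1}$, and $(\xi,\eta)$ is dual to $(x,y)$. We write
\[
v:=\partial_x^{-1}\partial_yu,\qquad \|\cdot\|:=\|\cdot\|_{L^2}.
\]
For $\alpha=2$, \eqref{KP} is the integrable equation of Kadomtsev and Petviashvili \cite{KP}. For $\alpha=4$ it is the fifth order KP-II equation. No integrable structure is known when $\alpha\ne2$.

The flow formally conserves the mass $\|u\|^2$, the transverse momentum $\int uv$, and the energy
\[
\int_{\R^2}\Big(\frac12(D_x^{\alpha/2}u)^2-\frac12v^2-\frac16u^3\Big).
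\]
The quadratic part of the energy is indefinite, so of these three only the mass gives a bound. The mass is subcritical exactly when $\alpha>\frac43$. Global well-posedness in $L^2$ is due to Bourgain \cite{Bo} for $\alpha=2$ and to Hadac \cite{Ha} in the range \eqref{KP}; see Saut and Tzvetkov \cite{ST} for $\alpha=4$. The word \emph{solution} always refers to this flow.

Put $\lambda=\eta/\xi$. A linear wave packet travels with velocity $(-(\alpha+1)|\xi|^\alpha-\lambda^2,\,2\lambda)$. At time $t$, the packets issued from the origin fill the parabolic region
\begin{equation}\label{parabola}
x+\frac{y^2}{4t}<0.
\end{equation}
Its exterior plays the role of the half-line $x>0$ for the KdV equation, which is where solitons travel. For $\alpha=2$ there are no localized solitary waves \cite{dBS}. However, excluding travelling waves does not exclude breathers, or structures that break up and form again. The question is whether any large solution can carry mass out of \eqref{parabola}.

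\subsection{New results}
Our first theorem says that none can.

\begin{thm}\label{T1}
Let $\frac43<\alpha\le6$, $u_0\in L^2(\R^2)$ and $0<\eps\le1$. The solution of \eqref{KP} with datum $u_0$ satisfies
\begin{equation}\label{decay}
\lim_{t\to\infty}\int_{x+\frac{y^2}{4t}>\eps t}u^2(t,x,y)\,dx\,dy=0.
\end{equation}
Moreover, if $\|u_0\|^2\le M$, there is $C=C(\alpha,M,\eps)$ such that
\begin{equation}\label{rate}
\int_{x>\eps t}u^2(t)\le C\int_{x>\eps t/4}u_0^2+\frac Ct,\qquad t\ge1.
\end{equation}
For $\alpha\in\{2,4,6\}$, the term $C/t$ can be replaced by $Ce^{-t/C}$.
\end{thm}

Theorem \ref{T1} comes from a monotonicity formula. Let $s=s(t,x,y)$ be one of the phases
\begin{equation}\label{phases}
s=x+\beta y-\beta^2t\quad(\text{planar},\ \beta\in\R),\qquad s=x+\frac{y^2}{4t}\quad(\text{parabolic}).
\end{equation}
Fix the weights
\begin{equation}\label{weights}
\psi(x)=\frac\pi2+\arctan x,\qquad \phi=\sqrt{\psi'}.
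\end{equation}
If $\alpha\in\{2,4,6\}$, we also allow $\psi=1+\tanh$, $\phi=\sech$.

\begin{thm}\label{T2}
Let $\frac43<\alpha\le6$, $M>0$ and $0<\eps\le1$. There are $\ell_0,t_0>0$, depending only on $(\alpha,M,\eps)$, with the following property. Let $u$ be a solution with $\|u_0\|^2\le M$, let $\ell\ge\ell_0$ and $x_0\in\R$, and evaluate $\psi$ and $\phi$ at $(s-\eps t-x_0)/\ell$. Then, for $t_2\ge t_1\ge t_0$,
\begin{equation}\label{mono}
\begin{aligned}
\int u^2\psi\,\Big|_{t=t_2}+\frac1{2\ell}\int_{t_1}^{t_2}\Big(\|D_x^{\alpha/2}(\phi u)\|^2+\|\phi\,(v-s_yu)\|^2&+\eps\|\phi u\|^2\Big)dt\\
&\le(1+\eps)\int u^2\psi\,\Big|_{t=t_1}.
\end{aligned}
\end{equation}
For planar phases one can take $t_0=0$.
\end{thm}

In \eqref{mono} and in the next theorem, the term containing $v$ is included if $\partial_x^{-1}\partial_yu_0\in L^2$ and omitted otherwise. The constants do not depend on the norm of $\partial_x^{-1}\partial_yu_0$.

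By letting $\eps\to0$ we also reach the boundary of the parabola, including its vertex.

\begin{thm}\label{T3}
Let $\frac43<\alpha\le6$ and $u_0\in L^2(\R^2)$. Let $s$ be as in \eqref{phases} and let $0\le R(T)=o(T)$. Then, as $T\to\infty$,
\begin{gather}
\frac1T\int_T^{2T}\!\!\int_{|s|\le R(T)}\Big((D_x^{\alpha/2}u)^2+(v-s_yu)^2\Big)dx\,dy\,dt\to0,\label{layer1}\\
\frac1T\int_T^{2T}\sup_{|a|\le R(T)}\int_{|s-a|\le1}u^2\,dx\,dy\,dt\to0.\label{layer2}
\end{gather}
\end{thm}

\begin{cor}\label{C1}
Let $\frac43<\alpha\le6$ and let $u\not\equiv0$ be an $L^2$ solution. Suppose that, for some function $x(t)$,
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\int_{|x-x(t)|>R}u^2(t)=0 .
\]
Then $\limsup_{t\to\infty}x(t)/t<0$.
\end{cor}

The earlier results we compare with all concern $\alpha=2$. De Bouard and Martel \cite{dBM} excluded nonzero solutions which are compact in $L^2$ up to translations, bounded in the energy space, and move to the right. Corollary \ref{C1} needs neither an energy bound nor localization in $y$. Kenig and Martel \cite{KM} proved decay in $\{x>\eps t\}$ for small data in $L^1\cap L^2$, by means of the Miura transform.

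Our starting point is the work of Mendez, Mu\~noz, Poblete and Pozo \cite{MMPP}, who treated large data by virial methods. They proved decay of the mass along a sequence of times in certain boxes of sublinear size, and decay for all times in regions at superlinear distance. For KP-I they also obtained sequential decay of $\partial_xu$ and $v$. They noted that the lack of a uniform energy bound obstructs the corresponding estimate for KP-II \cite[Remark 4.1]{MMPP}. Theorem \ref{T1} addresses the distances of order $t$ that their analysis leaves out. Theorem \ref{T3} with $s=x$ gives the decay of derivatives for KP-II in every strip of width $o(t)$.

Hadac, Herr and Koch \cite{HHK} proved scattering for small data in the critical space. Recently Chen \cite{Ch} used inverse scattering to prove scattering for large localized data, which implies \eqref{decay} for such data when $\alpha=2$. He also showed that some $L^2$ data do not scatter. Theorem \ref{T1} covers these data too. To our knowledge, the uniform estimate \eqref{mono} is new for every $\alpha$, and no large data decay result at the linear scale was known for $\alpha\ne2$.

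\begin{rem}\label{limits}
We prove nothing about velocities strictly inside the parabola. In particular we prove neither scattering nor the absence of structures moving with such velocities. On the boundary our decay holds in the time average, so the full limit near the origin asked for in \cite{MMPP} is not obtained here. Finally, $\ell_0$ and $t_0$ come from a compactness argument and are not explicit.
\end{rem}

\subsection{Lumps and line solitons}
Finiteness of the mass is essential. For $\alpha=2$ a KdV soliton is a solution independent of $y$. It moves to the right forever, and it is stable \cite{Mi}. So the proof has to use that a piece of a line soliton of finite length eventually spreads in $y$.

The sign of the transverse term is essential too. The lumps of KP-I are localized solutions whose velocities are not those of any linear wave.

We shall use translations and the Galilean symmetry
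\begin{equation}\label{Gal}
u(t,x,y)\mapsto u(t,\,x-\beta y-\beta^2t,\ y+2\beta t),
\end{equation}
under which $v$ is replaced by $v-\beta u$. It reduces all planar phases to $s=x$.

\subsection{Idea of proofs}
Formally,
\begin{align}
\frac d{dt}\int xu^2&=-(\alpha+1)\|D_x^{\alpha/2}u\|^2-\|v\|^2+\frac23\int u^3,\label{formal1}\\
\frac d{dt}\int yuv&=2\|v\|^2+\frac16\int u^3.\label{formal2}
\end{align}
Localized forms of \eqref{formal1} give Kato smoothing \cite{Ka} and the monotonicity of Martel and Merle \cite{MM}, the latter where the solution is small. Identity \eqref{formal2} shows that the cubic term, which pushes mass to the right, also acts as a pressure spreading it in $y$. The use of these two identities together is due to de Bouard and Martel \cite{dBM}, and \eqref{formal2} was localized in \cite{MMPP}.

Two difficulties arise for a general $L^2$ solution. It may consist of many pieces, with unknown positions and velocities. Also, a cutoff in $x$ in \eqref{formal2} produces terms of higher order than the energy, while even the energy norm is not known to be bounded.

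For the first difficulty we use a functional $\mathcal J$ which measures the relative transverse momentum of pairs of points, divided by the mass around them. After averaging over many scales it satisfies
\[
\int u^3\le\frac{d\mathcal J}{dt}+\delta\big(\|u\|^2+\|D_x^{\alpha/2}u\|^2+\|v\|^2\big),\qquad|\mathcal J|\le C_{M,\delta}\|u\|\|v\|,
\]
where $\delta>0$ is arbitrary. This is an interaction Morawetz estimate in the sense of \cite{CKSTT,PV}. Averaging such estimates over scales is a known device; see for instance \cite{DM}. Since $u^3$ has no sign, every piece of the solution must be counted with the same coefficient, and this is why we divide by the local mass.

For the second difficulty we never cut off $\mathcal J$ in $x$. We integrate the inequality over a long but fixed time interval, and then insert a slowly varying weight by concentration compactness \cite{Li}. On such intervals the cubic term in the Kato identity is absorbed as if the solution were small.

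\subsection*{Organization of this paper}
Section \ref{S2} collects the tools. Section \ref{S3} contains the Kato estimate and a compactness lemma. The momentum virial estimate is proved in Section \ref{S4} and localized in Section \ref{S5}. The main results are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}

All constants may depend on $\alpha$. We set
\[
\|u\|_H^2=\|u\|^2+\|D_x^{\alpha/2}u\|^2,\qquad\|u\|_E^2=\|u\|_H^2+\|\partial_x^{-1}\partial_yu\|^2,
\]
and denote by $H$ and $E$ the corresponding spaces. Also $\jb{x}=(1+x^2)^{1/2}$ and $H^\infty=\bigcap_kH^k$.

\subsection{Interpolation inequalities}
For $n=(n_1,n_2)\in\Z^2$ let $Q_n=n+[0,1)^2$ and $Q_n^*=n+(-2,2)^2$. Fix $\varphi\in C_c^\infty(Q_0^*)$ with $0\le\varphi\le1$ and $\varphi=1$ on $Q_0$, and let $\varphi_n=\varphi(\cdot-n)$. Define
\[
m_n(u)=\|\varphi_nu\|^2,\qquad e_n(u,v)=\|\varphi_nu\|_H^2+\int_{Q_n^*}(u^2+v^2).
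\]
Let $\omega(\xi,\eta)=\jb\xi^\alpha+\eta^2\jb\xi^{-2}$, which tends to infinity with $|(\xi,\eta)|$. Since $\alpha>\frac43$, we can fix $b$ with $\frac14+\frac1\alpha<b<1$.

\begin{lem}\label{LGN}
One has
\begin{equation}\label{GN0}
\|f\|_{L^3}^3\le C\|f\|^{3-2b}\|\omega^{1/2}\hat f\|^{2b}.
\end{equation}
Let $\|u\|^2\le M$, $v\in L^2_{loc}$ and $\partial_yu=\tau\partial_xv$ for a constant $\tau\in[1,2]$. Then, for all $\delta>0$,
\begin{gather}
\|\omega^{1/2}\widehat{\varphi_nu}\|^2\le Ce_n,\label{comp}\\
\int_{Q_n}|u|^3\le Cm_n^{1/2}e_n,\qquad\int_{Q_n}|u|^3\le\delta e_n+C_{\delta,M}\,m_n.\label{GN}
\end{gather}
\end{lem}

\begin{proof}
The substitution $\eta=\jb\xi^{1+\alpha/2}\eta'$ gives
\[
\int\omega^{-2b}=\int\jb\xi^{1+\frac\alpha2-2b\alpha}d\xi\int\jb{\eta'}^{-4b}d\eta'<\infty .
\]
By the Hausdorff--Young and H\"older inequalities,
\[
\|f\|_{L^3}\le C\|\omega^{-b/3}\|_{L^6}\|\omega^{b/3}\hat f\|\le C\|f\|^{1-2b/3}\|\omega^{1/2}\hat f\|^{2b/3},
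\]
which is \eqref{GN0}. Estimate \eqref{comp} follows from
\[
\partial_y(\varphi_nu)=\tau\partial_x(\varphi_nv)-\tau v\,\partial_x\varphi_n+u\,\partial_y\varphi_n.
\]
Hence $\int_{Q_n}|u|^3\le Cm_n^{1/2}m_n^{1-b}e_n^b$. Now \eqref{GN} follows from $m_n\le e_n$ and from Young's inequality.
\end{proof}

Let $\chi_n$ be supported in $Q_n^*$ and bounded in $C^3$. Then $f\mapsto(\chi_nf)_n$ is bounded from $H$ to $\ell^2(H)$, and $(f_n)\mapsto\sum\chi_nf_n$ is bounded from $\ell^2(H)$ to $H$. Indeed, for an integer number of derivatives this is the Leibniz rule, and one interpolates. Therefore
\begin{equation}\label{sum}
\sum_ne_n(u,v)\simeq\|u\|_H^2+\|v\|^2.
\end{equation}
If $w=w(x)>0$ satisfies $|w^{(k)}|\le Cw$ for $k\le3$, the choice $\chi_n=w(n_1)\varphi_n/w$ gives
\begin{equation}\label{wsum}
\sum_nw^2(n_1)\,e_n(u,v)\lesssim\|wu\|_H^2+\|wv\|^2.
\end{equation}

\subsection{Local and global well-posedness}
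Let $S(t)$ be the linear group. We use the following results of Hadac \cite[Theorems 1.2, 1.6 and 4.1]{Ha}.

\emph{For every $M$ there are $T>0$ and a space $X_T\hookrightarrow C([-T,T];L^2)$ such that, for $\|u_0\|^2\le M$, the equation}
\begin{equation}\label{Duh}
u(t)=S(t)u_0-\frac12\int_0^tS(t-t')\partial_x(u^2)(t')\,dt'
\end{equation}
\emph{has exactly one solution in $X_T$. The map $u_0\mapsto u$ is analytic. Real solutions conserve the mass and are global. The equation is likewise globally well-posed in $H$.}

The space $X_T$ is built from Hilbert spaces by sums, intersections and restriction, so it is reflexive. The solution is obtained by contraction, so $u_0\mapsto u$ is bounded and Lipschitz on the ball. Write $u(t)=\Phi_t(u_0)$. By iteration, $u_0\mapsto u$ is smooth from $L^2$ to $C(I;L^2)$ for every compact interval $I$, and its derivative is bounded on balls.

We call a solution \emph{regular} if $u=\partial_xz$ with $z\in C(\R;H^\infty)$, and $yu\in L^\infty_{loc}(\R;L^2)$. Then $v=\partial_yz$ and $\partial_tu$ belong to $C(\R;H^\infty)$. This class is invariant under space-time translations and under \eqref{Gal}.

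\begin{lem}\label{Lreg}
Every solution $u$ is a limit, in $C(I;L^2)$ for all compact $I$, of regular solutions $u_k$. If $v(t_*)\in L^2$ for some $t_*$, one can arrange that $v_k\to v$ in $L^2(I;L^2)$. If $u(t_*)\in E$, one can arrange that $u_k\to u$ in $L^2(I;E)$. Regular solutions of mass at most $M$ satisfy
\begin{equation}\label{vgrowth}
\|v(t)\|\le C_M\|v(t')\|\qquad\text{for }|t-t'|\le1.
\end{equation}
\end{lem}

\begin{proof}
Real data with $\hat u_0\in C_c^\infty(\{\xi\ne0\})$ are dense for all the norms involved. We check that they give regular solutions. The map $h\mapsto u(\cdot,\cdot+h)=\Phi(u_0(\cdot+h))$ is smooth from $\R^2$ to $C(I;L^2)$, so $u\in C(\R;H^\infty)$. By \eqref{Duh}, $z=\partial_x^{-1}u\in C(\R;H^\infty)$. For bounded Lipschitz $a(y)$ one has $\frac d{dt}\|au\|^2=4\int aa'uv$. Taking $a=\min(|y|,R)$ and letting $R\to\infty$ gives $yu\in L^\infty_{loc}(\R;L^2)$.

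Let $u$ be regular, let $f\in H^\infty$, and put $w(t')=d\Phi_{t'-t}(u(t))f$. The translation argument shows that $w\in C(\R;H^\infty)$. If $\mathcal A$ is the skew-adjoint generator of $S$, then, in Duhamel form,
\[
\partial_tw=\mathcal Aw-\partial_x(uw),\qquad\partial_tv=\mathcal Av-u\,\partial_xv.
\]
Thus $\int vw$ is constant, which means that
\begin{equation}\label{dual}
v(t)=\big[d\Phi_{t'-t}(u(t))\big]^*v(t').
\end{equation}
This proves \eqref{vgrowth}.

Finally, approximate $u(t_*)$ in the relevant norm by data as above. The derivative $d\Phi$ is continuous in operator norm. So \eqref{dual} with $t'=t_*$ shows that $v_k(t)$ converges in $L^2$ for every $t$, with a locally uniform bound. Convergence in $H$ follows from well-posedness in $H$.
\end{proof}

\subsection{Weighted functions}
Both choices of weights satisfy $|\phi^{(k)}|\le C_k\phi$ and $\phi^2\le C\psi$. Estimates like the following one appear in \cite{KMR}. We include a short proof.

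\begin{lem}\label{Lcomm}
Let $\ell\ge1$, $\psi_\ell=\psi(\cdot/\ell)$ and $\phi_\ell=\phi(\cdot/\ell)$. For real $f\in H^\infty(\R)$,
\begin{equation}\label{comm1}
\Big|2\ell\int_\R\psi_\ell f\,D_x^\alpha\partial_xf+(\alpha+1)\|D_x^{\alpha/2}(\phi_\ell f)\|^2\Big|\le\frac C\ell\|\phi_\ell f\|^2_{H^{\alpha/2}(\R)}.
\end{equation}
For the weight \eqref{weights} one also has
\begin{equation}\label{comm2}
\|[\phi_\ell,D_x^{\alpha/2}]f\|\le C\ell^{-1/2}\big(\|f\|+\|\phi_\ell f\|_{H^{\alpha/2}(\R)}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $k_a$ be the convolution kernel of $D_x^a$. Away from $0$ it equals $c_a|x|^{-1-a}$, and $c_a=0$ if $a$ is an even integer. Split it smoothly as $k_a^0+k_a^\infty$, with supports in $|x|\le1$ and $|x|\ge\frac12$. The Fourier transform of $k_a^0$ is a smooth symbol of order $a$.

Suppose that $\Theta(x,x')$ vanishes on the diagonal and has bounded derivatives of all orders on $|x-x'|\le2$. Then $\Theta_\ell=\Theta(x/\ell,x'/\ell)$ and all its derivatives are $O(1/\ell)$ on this strip. Hence $k_a^0(x-x')\Theta_\ell(x,x')$ is the kernel of a pseudodifferential operator of order $a$, whose norm from $H^r(\R)$ to $H^{r-a}(\R)$ is $O(1/\ell)$ for each $r$.

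The first term in \eqref{comm1} equals $\langle f,[\ell\psi_\ell,D_x^\alpha\partial_x]f\rangle$. Since $[x,D_x^\alpha\partial_x]=-(\alpha+1)D_x^\alpha$, the commutator has kernel
\[
-(\alpha+1)\phi_\ell(x)\,k_\alpha(x-x')\,(1+\Theta_\ell)\,\phi_\ell(x'),\qquad 1+\Theta=\frac{\int_0^1\phi^2(x'+\theta(x-x'))\,d\theta}{\phi(x)\phi(x')}.
\]
This $\Theta$ has the properties above. It remains to bound the part $k_\alpha^\infty\Theta_\ell$, which vanishes for $\alpha\in\{2,4,6\}$.

For the weight \eqref{weights}, $1+\Theta=\vartheta/\sin\vartheta$, where $\vartheta=|\arctan x-\arctan x'|$. If $\vartheta\le\frac\pi2$ this is bounded. Otherwise $xx'<0$, and
\[
\sin\vartheta=\frac{|x-x'|}{\jb x\jb{x'}}\ge\frac{|x-x'|}{\jb{x-x'}^2}.
\]
Thus $|\Theta|\le C|x-x'|$ everywhere, and $|k_\alpha^\infty\Theta_\ell|\le C\ell^{-1}\jb{x-x'}^{-\alpha}$. As $\alpha>1$, Schur's test proves \eqref{comm1}.

For \eqref{comm2}, the part near the diagonal is of the above form with $\Theta=\phi(x)/\phi(x')-1$, acting on $\phi_\ell f$. For the other part use $|\phi_\ell(x)-\phi_\ell(x')|\le(|x-x'|/\ell)^{1/2}$ and Schur's test.
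\end{proof}

\subsection{Parabolic coordinates}\label{Slens}
To treat both phases together, let $\sigma\ge0$ and $t\ge0$, and put
\begin{equation}\label{lens}
\tau=1+\sigma t,\qquad s=x+\frac{\sigma y^2}{4\tau},\qquad Y=\frac y\tau.
\end{equation}
For $\sigma=0$ we have $s=x$. For $\sigma=1/t_1$ we have the parabolic phase, with the origin of time moved to $t_1$. In all cases $s_t=-s_y^2$. These are the coordinates which relate KP to Johnson's cylindrical equation \cite{Jo}. Define
\[
\tilde u(t,s,Y)=\tau^{1/2}u(t,x,y),\qquad\tilde v(t,s,Y)=\tau^{1/2}(v-s_yu)(t,x,y).
\]
The map $u\mapsto\tilde u$ is unitary on $L^2$ and takes $D_x$ to $D_s$. Moreover $\partial_Y\tilde u=\tau\partial_s\tilde v$, so Lemma \ref{LGN} applies to $(\tilde u,\tilde v)$ when $\sigma t\le1$.

Translations in $(s,Y)$ are symmetries. Indeed, let $\beta=\sigma Y_0/2$ and consider the solution
\begin{equation}\label{transl}
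u'(t,x,y)=u\Big(t,\ x-\beta y-\beta^2t+s_0-\frac{\sigma Y_0^2}4,\ y+2\beta t+Y_0\Big).
\end{equation}
A direct substitution gives $(\tilde u',\tilde v')(t,s,Y)=(\tilde u,\tilde v)(t,s+s_0,Y+Y_0)$.

\section{Kato virial estimates}\label{S3}

\subsection{Virial computations}
Let $u$ be a regular solution, let $s$ be given by \eqref{lens}, and let $0\le\eps\le1$. Evaluate $\psi$ and $\phi$ at $(s-\eps t-x_0)/\ell$, so that they are functions of $(t,s)$. Put
\[
\mathcal K(t)=\ell\int u^2\psi,\qquad\mathcal D(t)=\|D_x^{\alpha/2}(\phi u)\|^2+\|\phi\,(v-s_yu)\|^2.
\]
By \eqref{wsum}, for $\ell\ge1$,
\begin{equation}\label{cells}
\sum_n\phi^2(t,n_1)\,e_n(\tilde u,\tilde v)\le C_1\big(\mathcal D+\|\phi u\|^2\big).
\end{equation}

\begin{prop}\label{PK}
There is $\ell_*=\ell_*(\alpha)\ge1$ such that, for $\ell\ge\ell_*$,
\begin{equation}\label{Kato}
\frac{d\mathcal K}{dt}+\mathcal D+\Big(\eps-\frac{\ell_*}\ell\Big)\|\phi u\|^2\le\frac23\int\phi^2u^3.
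\end{equation}
If in addition $\|u_0\|^2\le M$ and $\sigma t\le1$, then
\begin{equation}\label{crude}
\frac{d\mathcal K}{dt}+\frac12\big(\mathcal D+\eps\|\phi u\|^2\big)\le\frac{C_M}\ell\,\mathcal K.
\end{equation}
\end{prop}

\begin{proof}
Since $\partial_yu=\partial_xv$,
\[
-2\ell\int\psi\,u\,\partial_yv=-\int\phi^2v^2+2\int\phi^2s_yuv.
\]
Together with $s_t=-s_y^2$, this gives
\[
\frac{d\mathcal K}{dt}=2\ell\int\psi\,u\,D_x^\alpha\partial_xu-\|\phi\,(v-s_yu)\|^2-\eps\|\phi u\|^2+\frac23\int\phi^2u^3.
\]
All terms are finite because $u$ is regular. Applying \eqref{comm1} for each fixed $(t,y)$ proves \eqref{Kato}.

The second inequality in \eqref{GN} and \eqref{cells} give $\frac23\int\phi^2|u|^3\le\frac12\mathcal D+C_M\|\phi u\|^2$. Since $\|\phi u\|^2\le C\mathcal K/\ell$, we obtain \eqref{crude}.
\end{proof}

Take $\ell=\ell_*$, $\eps=0$ and $x_0=n_1$ in \eqref{crude}. If $\sigma L\le1$, we obtain the local smoothing bound
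\begin{equation}\label{smooth}
\sup_n\int_0^Le_n(\tilde u,\tilde v)\,dt\le C(M,L).
\end{equation}

\subsection{Compactness}
The next lemma says that weak limits of translated solutions are again solutions.

\begin{lem}\label{Lcomp}
Let $L>0$, let $u_k$ be regular solutions of mass at most $M$, let $0\le\sigma_k\to0$, and let $n^k\in\Z^2$. Define $\tilde u_k,\tilde v_k$ with $\sigma=\sigma_k$, and put $(f_k,g_k)=(\tilde u_k,\tilde v_k)(t,\cdot+n^k)$. Along a subsequence, there are a solution $u$ of mass at most $M$ and a function $w\in L^2_{loc}([0,L]\times\R^2)$, with $\partial_xw=\partial_yu$, such that:
\begin{enumerate}
\item $f_k(t_k)\rightharpoonup u(t)$ in $L^2$ whenever $t_k\to t$ in $[0,L]$;
\item for every $n$, $f_k\to u$ in $L^3([0,L]\times Q_n)$, and
\[
\int_0^Le_n(u,w)\,dt\le\liminf_k\int_0^Le_n(f_k,g_k)\,dt.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{transl} we may assume $n^k=0$. If $\hat h\in C_c^\infty(\{\xi\ne0\})$, then $\frac d{dt}\langle u_k,h\rangle$ is bounded in terms of $h$ and $M$. After extraction, there is therefore a weakly continuous $u:\R\to L^2$ such that $u_k(t_k)\rightharpoonup u(t)$ whenever $t_k\to t$. The change of variables \eqref{lens} tends to the identity locally uniformly. This proves (1).

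By \eqref{smooth}, we may assume that $g_k\rightharpoonup w$ in $L^2_{loc}$. Then $\partial_xw=\partial_yu$, and the inequality in (2) is weak lower semicontinuity.

By (1), $\widehat{\varphi_nf_k}\to\widehat{\varphi_nu}$ pointwise and boundedly. By \eqref{comp} and \eqref{smooth}, the high frequencies are uniformly small in $L^2([0,L]\times\R^2)$. Hence $\varphi_nf_k\to\varphi_nu$ in that space. Convergence in $L^3$ follows from \eqref{GN0} and H\"older's inequality in time, because $b<1$.

It remains to identify $u$. The same argument with $\sigma=0$ shows that $u_k\to u$ in $L^2_{loc}(\R^3)$. The functions $u_k^2(t)$ are bounded in $L^1$, and $S(t)h$ is a Schwartz function. So we can pass to the limit in \eqref{Duh} tested against $h$. The sequence $u_k$ is bounded in the reflexive space $X_T$, so $u\in X_T$. By uniqueness, $u(t)=\Phi_t(u(0))$ for $|t|\le T$. Since $T$ depends only on $M$, we can iterate.
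\end{proof}

\section{Virial estimate for the transverse momentum}\label{S4}

This section contains the main estimate of the paper.

\begin{prop}\label{PV}
Let $M,\delta>0$. For every regular solution of mass at most $M$ there is a $C^1$ function $\mathcal J(t)$ such that
\begin{equation}\label{virial}
\int u^3\le\frac{d\mathcal J}{dt}+\delta\|u\|_E^2,\qquad|\mathcal J|\le C_{M,\delta}\|u\|\|v\|.
\end{equation}
\end{prop}

In the proof, constants may depend on $M$. We use a mass threshold $\mu\in(0,1)$, an integer $N\ge2$, a length $\lambda\ge1$ and a frequency $\kappa\in(0,1)$. They are chosen at the end.

\subsection{Balance laws}
The momentum flux contains $\partial_x^{-1}u$, which the energy norm does not control. We therefore remove a small neighborhood of the zero frequency.

Let $\Lambda$ be the Fourier multiplier $\zeta(\xi/\kappa,\eta/\kappa)$. Here $\zeta\in C_c^\infty(\R^2)$ is radial, takes values in $[0,1]$, and equals $1$ on the unit disc. Put
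\[
u^\flat=\Lambda u,\qquad U=u-u^\flat,\qquad Z=\partial_x^{-1}U,\qquad r=\tfrac12\big(\Lambda(u^2)-(u^\flat)^2\big).
\]
Then
\begin{equation}\label{Ueq}
U_t=-Z_{yy}+\partial_x\big(D_x^\alpha U-\tfrac12U^2-u^\flat U+r\big).
\end{equation}
We have $\nabla Z=(1-\Lambda)(u,v)$, and $\hat Z$ vanishes for $|(\xi,\eta)|\le\kappa$. With Bernstein's inequality, this gives
\begin{equation}\label{low}
\|Z\|\le\kappa^{-1}\|u\|_E,\qquad\|\nabla^ku^\flat\|_{L^\infty}\le C\kappa^{1+k}\|u\|,\qquad\|\nabla^kr\|\le C\kappa^{1+k}\|u\|^2
\end{equation}
for $k=0,1$. Introduce the following functions of $(t,y)$:
\[
\rho=\int U^2dx,\qquad j=\int UZ_y\,dx,\qquad\nu=\int Z_y^2\,dx,\qquad p=\int U^3dx.
\]
By the Cauchy--Schwarz inequality, \eqref{GN} and \eqref{sum},
\begin{equation}\label{sizes}
j^2\le\rho\nu,\qquad\|\rho\|_{L^1}\le M,\qquad\|j\|_{L^1}+\|j\|_{L^1}^2+\|\nu\|_{L^1}+\|U\|_{L^3}^3\le C\|u\|_E^2.
\end{equation}

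\begin{lem}\label{Lbal}
One has
\begin{align}
\rho_t+2j_y&=F_0,\label{bal1}\\
j_t+\partial_y\Big(2\nu+\frac p6\Big)&=\frac12\partial_y^3\int Z^2dx-\partial_y\int Ur\,dx+F_1,\label{bal2}
\end{align}
where $\|F_0\|_{L^1}+\|F_1\|_{L^1}\le C\kappa^2\|u\|^2$.
\end{lem}

\begin{proof}
Multiply \eqref{Ueq} by $2U$ and integrate in $x$. Since $\int U_yZ_y\,dx=0$, we get \eqref{bal1} with
\[
F_0=\int(2Ur_x-U^2u^\flat_x)\,dx.
\]
Next, $j_t=\int(U_tZ_y-ZU_{ty})\,dx$. This follows by integrating by parts in $x$ in the difference quotient, so $Z_t$ is not needed. The term $-Z_{yy}$ in \eqref{Ueq} contributes
\[
\int(ZZ_{yyy}-Z_yZ_{yy})\,dx=\partial_y\int\Big(\frac12(Z^2)_{yy}-2Z_y^2\Big)dx.
\]
A term $\partial_xq$ in \eqref{Ueq} contributes $\int(Uq_y-qU_y)\,dx$. This vanishes for $q=D_x^\alpha U$, and it equals $-\frac16p_y$ for $q=-\frac12U^2$. For $q=r-u^\flat U$ it equals $-\partial_y\int Ur\,dx+F_1$, with
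\[
F_1=\int(2Ur_y-U^2u^\flat_y)\,dx.
\]
The bounds follow from \eqref{low}.
\end{proof}

\subsection{Virial computations}
For $f\in L^1(\R)$ write
\[
f_\lambda(y)=\int\sech^2\Big(\frac{y-y'}\lambda\Big)f(y')\,dy'.
\]
Thus $\rho_\lambda(y)$ measures the mass within distance $\lambda$ of the height $y$. It is nondecreasing in $\lambda$, and $0\le\rho_\lambda\le M$. Define
\[
h=(\mu+\rho_{N\lambda})^{-1/2},\qquad A(y)=h(y)\int\lambda\tanh\Big(\frac{y-y'}\lambda\Big)h(y')\rho(y')\,dy',\qquad\mathcal J_\lambda=\int Aj\,dy.
\]
Below, $C_\mu$ and $O_\mu$ involve constants which depend only on $(\alpha,M,\mu)$.

The weight $h$ varies only on the long scale $N\lambda$. By its definition and by \eqref{bal1}, for $0\le k\le3$,
\begin{equation}\label{hbounds}
|\partial_y^kh|\le\frac{C_\mu}{(N\lambda)^k},\qquad|h_t|\le C_\mu\Big(\frac{\|j\|_{L^1}}{N\lambda}+\kappa^2\Big),\qquad|\partial_y^kA|\le C_\mu\lambda^{1-k}.
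\end{equation}
Also $(h\rho)_t=-2(hj)_y+2h_yj+h_t\rho+hF_0$. Hence, uniformly in $y$,
\begin{equation}\label{Abounds}
A_y=h\,(h\rho)_\lambda+O_\mu(N^{-1}),\qquad A_t=-2h\,(hj)_\lambda+O_\mu\big(N^{-1}\|j\|_{L^1}+\lambda\kappa^2\big).
\end{equation}
By \eqref{bal2},
\[
\frac{d\mathcal J_\lambda}{dt}=\int\Big(A_tj+A_y\Big(2\nu+\frac p6\Big)+AF_1\Big)dy+\int\Big(A_yUr-\frac12A_{yyy}Z^2\Big)dx\,dy.
\]
Set
\[
\mathcal E_\lambda=N^{-1}+\lambda\kappa^2+\kappa+(\lambda\kappa)^{-2}.
\]
Using \eqref{low}, \eqref{sizes}, \eqref{hbounds} and \eqref{Abounds}, we find
\begin{align*}
\frac{d\mathcal J_\lambda}{dt}={}&2\iint\sech^2\Big(\frac{y-y'}\lambda\Big)h(y)h(y')\big(\nu(y)\rho(y')-j(y)j(y')\big)\,dy\,dy'\\
&+\frac16\int h\,(h\rho)_\lambda\,p\,dy+O_\mu\big(\mathcal E_\lambda\|u\|_E^2\big).
\end{align*}
The double integral is nonnegative. Indeed, its kernel is positive and symmetric, and $j^2\le\rho\nu$ implies
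\[
2j(y)j(y')\le\nu(y)\rho(y')+\nu(y')\rho(y).
\]
Moreover, $|h(y)-h(y')|\le C_\mu|y-y'|/(N\lambda)$ gives $h\,(h\rho)_\lambda=h^2\rho_\lambda+O_\mu(N^{-1})$. We conclude that
\begin{equation}\label{onescale}
\int\frac{\rho_\lambda}{\mu+\rho_{N\lambda}}\,U^3\,dx\,dy\le6\frac{d\mathcal J_\lambda}{dt}+C_\mu\mathcal E_\lambda\|u\|_E^2.
\end{equation}

\subsection{End of proof of Proposition \ref{PV}}
We must remove the factor in front of $U^3$. Since $\rho_1\le\rho_\lambda\le\rho_{N\lambda}$,
\begin{equation}\label{defect}
0\le1-\frac{\rho_\lambda}{\mu+\rho_{N\lambda}}\le\frac\mu{\mu+\rho_1}+\frac{\rho_{N\lambda}-\rho_\lambda}\mu.
\end{equation}

The first term on the right matters only where the local mass is small. On $Q_n$ one has $\rho_1\ge c\,m_n(U)$. So \eqref{GN} and \eqref{sum} give
\begin{equation}\label{smallmass}
\int\frac\mu{\mu+\rho_1}|U|^3\le C\sum_n\frac{\mu\,m_n(U)^{1/2}}{\mu+c\,m_n(U)}\,e_n(U,Z_y)\le C\mu^{1/2}\|u\|_E^2.
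\end{equation}

The second term telescopes. Take $\lambda_i=N^i\lambda_0$, with the same $\kappa$ for all $i$, and put
\[
\mathcal J=\frac6N\sum_{i=0}^{N-1}\mathcal J_{\lambda_i}.
\]
At every point $(t,y)$,
\begin{equation}\label{tele}
\frac1N\sum_{i=0}^{N-1}\big(\rho_{N\lambda_i}-\rho_{\lambda_i}\big)\le\frac MN.
\end{equation}
Finally, $|\int u^3-\int U^3|\le C\kappa\|u\|^2$ by \eqref{low}. Averaging \eqref{onescale} over $i$ and using \eqref{defect}--\eqref{tele}, we obtain
\[
\int u^3\le\frac{d\mathcal J}{dt}+\Big[C\mu^{1/2}+C_\mu\Big(\frac1N+N^N\lambda_0\kappa^2+\kappa+\frac1{(\lambda_0\kappa)^2}\Big)\Big]\|u\|_E^2.
\]
Choose $\mu$ small, and then $N$ large. Last, put $\kappa=\lambda_0^{-2/3}$ and take $\lambda_0$ large. The bracket is then at most $\delta$. All these choices depend only on $(\alpha,M,\delta)$. The bound on $\mathcal J$ follows from \eqref{hbounds} and $\|j\|_{L^1}\le\|u\|\|v\|$. \qed

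\begin{cor}\label{CV}
For all $M,\delta>0$ there is $L\ge1$ with the following property. If $u$ is a solution of mass at most $M$, and $u(t_*)\in E$ for some $t_*$, then
\begin{equation}\label{intvir}
\int_0^L\!\!\int u^3\le\delta\int_0^L\|u(t)\|_E^2\,dt.
\end{equation}
\end{cor}

\begin{proof}
First let $u$ be regular, of mass at most $M+1$. Apply Proposition \ref{PV} with $\delta/2$. By \eqref{vgrowth} and conservation of mass,
\[
|\mathcal J(0)|+|\mathcal J(L)|\le C\|u_0\|\Big(\int_0^L\|v\|^2dt\Big)^{1/2}\le\frac C{\sqrt L}\int_0^L\big(\|u\|^2+\|v\|^2\big)dt,
\]
where $C$ does not depend on $L\ge1$. This gives \eqref{intvir} for large $L$. The general case follows from Lemma \ref{Lreg} and the bound $\|f\|_{L^3}^3\le C\|f\|\|f\|_E^2$.
\end{proof}

\section{Localization of the virial estimate}\label{S5}

We now insert a weight in \eqref{intvir}. The estimate has no additive error. This is what allows us to sum it over infinitely many time intervals.

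\begin{prop}\label{PW}
For all $M,\delta>0$ there are $L\ge1$ and $0<\gamma\le1/L$ with the following property. Let $u$ be a regular solution of mass at most $M$, and let $0\le\sigma\le\gamma$. Let $G(t,s)$ be a bounded positive $C^1$ function with $|\nabla\log G|\le\gamma$. Then
\begin{equation}\label{wvir}
\int_0^L\!\!\int G(t,s)\,u^3\,dx\,dy\,dt\le\delta\int_0^L\sum_nG(t,n_1)\,e_n(\tilde u,\tilde v)\,dt.
\end{equation}
\end{prop}

\begin{proof}
By Corollary \ref{CV} and \eqref{sum}, we can fix $L$ such that
\begin{equation}\label{choiceL}
\int_0^L\!\!\int u^3\le\frac\delta2\int_0^L\sum_ne_n(u,v)\,dt
\end{equation}
for all solutions of mass at most $M$ which lie in $E$ at some time.

Suppose that \eqref{wvir} fails for $(u_k,\sigma_k,G_k)$, with $\gamma_k\to0$. In the coordinates \eqref{lens}, this means that $\sum_nd_k(n)>0$, where
\[
d_k(n)=\int_0^L\Big(\int_{Q_n}\tau_k^{-1/2}G_k\,\tilde u_k^3\,ds\,dY-\delta\,G_k(t,n_1)\,e_n(\tilde u_k,\tilde v_k)\Big)dt.
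\]
We pass to subsequences without further mention.

\medskip
\emph{Step 1: concentration cells.} Call $n$ a concentration cell of $u_k$ if
\[
\int_0^L\!\!\int_{Q_n}|\tilde u_k|^3>\frac\delta2\int_0^Le_n(\tilde u_k,\tilde v_k)\,dt.
\]
For large $k$, the weight $G_k$ varies by a factor at most $2$ on each set $[0,L]\times Q_n$. Therefore
\begin{equation}\label{good}
d_k(n)\le0\quad\text{unless $n$ is a concentration cell.}
\end{equation}
In particular, concentration cells exist. If $n$ is one, then $\int_{Q_n}|\tilde u_k|^3>\frac\delta2e_n$ at some time. At that time, the two inequalities in \eqref{GN} give
\begin{equation}\label{bump}
m_n(\tilde u_k)\ge m_*,\qquad e_n(\tilde u_k,\tilde v_k)\le C_*,
\end{equation}
where $m_*,C_*>0$ depend only on $(\alpha,M,\delta)$.

\medskip
\emph{Step 2: they form finitely many clusters.} Let $n^k$ be any sequence of concentration cells, and let $(u,w)$ be the limit given by Lemma \ref{Lcomp}. Let $t_k\to t$ be times at which \eqref{bump} holds. By \eqref{comp}, the sequence $\varphi\,\tilde u_k(t_k,\cdot+n^k)$ is relatively compact in $L^2$. Its limit is $\varphi u(t)$, by Lemma \ref{Lcomp}(1). Hence $\|u(0)\|^2=\|u(t)\|^2\ge m_*$.

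Choose such sequences $n^{k,1},n^{k,2},\dots$ successively, as long as it is possible to make all their mutual distances tend to infinity. Let $(u^i,w^i)$ be the limits. The $u^i(0)$ are weak limits of mutually diverging translates of $\tilde u_k(0)$, so $\sum_i\|u^i(0)\|^2\le M$. Thus the procedure stops after $I\le M/m_*$ steps. There is then $R_0$ such that, for every $k$, each concentration cell of $u_k$ lies within distance $R_0$ of one of $n^{k,1},\dots,n^{k,I}$.

\medskip
\emph{Step 3: each cluster contributes a negative amount.} Put
\[
\Sigma^i(R)=\sum_{|n|\le R}\int_0^L\Big(\int_{Q_n}(u^i)^3-\delta\,e_n(u^i,w^i)\Big)dt,\qquad\mathcal E^i=\int_0^L\sum_ne_n(u^i,w^i)\,dt.
\]
Since $u^i\ne0$, we have $0<\mathcal E^i\le\infty$. We claim that $\Sigma^i(R)<0$ for all large $R$.

If $\mathcal E^i=\infty$, the second inequality in \eqref{GN} gives
\[
\Sigma^i(R)\le C-\frac\delta2\sum_{|n|\le R}\int_0^Le_n(u^i,w^i)\,dt\longrightarrow-\infty.
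\]
If $\mathcal E^i<\infty$, then $u^i(t)\in H$ and $w^i(t)\in L^2$ for almost every $t$, by \eqref{sum}. As $\partial_xw^i=\partial_yu^i$, this means that $u^i(t)\in E$ and $w^i=\partial_x^{-1}\partial_yu^i$. So \eqref{choiceL} applies, and
\[
\lim_{R\to\infty}\Sigma^i(R)\le-\frac\delta2\mathcal E^i<0.
\]
This proves the claim.

Fix $R\ge R_0$ such that $\Sigma^i(R)<0$ for all $i\le I$. Let $c_k^i=G_k(0,n^{k,i}_1)$. Then $G_k(t,s+n_1^{k,i})/c_k^i\to1$ and $\tau_k\to1$, locally uniformly. By Lemma \ref{Lcomp}(2) and \eqref{smooth},
\[
\limsup_{k\to\infty}\frac1{c_k^i}\sum_{|n-n^{k,i}|\le R}d_k(n)\le\Sigma^i(R)<0.
\]
For large $k$, these $I$ balls are disjoint and contain all the concentration cells. Together with \eqref{good}, this gives $\sum_nd_k(n)<0$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{S6}

\subsection{Proof of Theorem \ref{T2}}
By Lemma \ref{Lreg} and lower semicontinuity, it suffices to treat regular solutions, after replacing $M$ by $M+1$. By \eqref{Gal}, we may take $\beta=0$ in the planar case.

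Let $C_1$ be the constant in \eqref{cells}, and choose $\delta$ with $\frac23C_1\delta\le\frac\eps4$. Let $L$ and $\gamma$ be given by Proposition \ref{PW}. Put $t_0=1/\gamma$ in the parabolic case. Choose $\ell_0$ so large that, for $\ell\ge\ell_0$,
\[
\frac{\ell_*}\ell\le\frac\eps4,\qquad|\nabla_{t,s}\log\phi^2|\le\gamma,\qquad e^{C_ML/\ell}\le1+\eps.
\]

Consider an interval $[t',t'+L]$ with $t'\ge t_0$. After moving the origin of time to $t'$ and changing $x_0$, we are in the setting of Section \ref{S3}, with $\sigma=0$ or $\sigma=1/t'\le\gamma$. Proposition \ref{PW} with $G=\phi^2$, together with \eqref{cells}, gives
\[
\frac23\int_{t'}^{t'+L}\!\!\int\phi^2u^3\le\frac\eps4\int_{t'}^{t'+L}\big(\mathcal D+\|\phi u\|^2\big)dt.
\]
Integrating \eqref{Kato}, we find
\begin{equation}\label{step}
\mathcal K(t'+L)+\frac12\int_{t'}^{t'+L}\big(\mathcal D+\eps\|\phi u\|^2\big)dt\le\mathcal K(t').
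\end{equation}
For $t'\le t''\le t'+L$, estimate \eqref{crude} and Gronwall's lemma give
\begin{equation}\label{laststep}
\mathcal K(t'')+\frac12\int_{t'}^{t''}\big(\mathcal D+\eps\|\phi u\|^2\big)dt\le(1+\eps)\mathcal K(t').
\end{equation}
Divide $[t_1,t_2]$ into intervals of length $L$ and one last shorter interval. Sum \eqref{step} over the former and use \eqref{laststep} on the latter. After division by $\ell$, this is \eqref{mono}. \qed

\subsection{Proof of Theorem \ref{T1}}
Apply Theorem \ref{T2} to the parabolic phase, with $\eps/2$ in place of $\eps$. Take $\ell=\ell_0$, $t_1=t_0$, $t_2=t$ and $x_0=\eps t/2$. This gives
\[
\psi(0)\int_{x+\frac{y^2}{4t}>\eps t}u^2(t)\le2\int u^2(t_0)\,\psi\Big(\frac1{\ell_0}\Big(x+\frac{y^2}{4t_0}-\frac{\eps(t_0+t)}2\Big)\Big).
\]
The right side tends to zero by dominated convergence, which proves \eqref{decay}.

With $s=x$ and $t_1=0$, the same choices give
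\[
\psi(0)\int_{x>\eps t}u^2(t)\le2\pi\int_{x>\eps t/4}u_0^2+2M\,\psi\Big(-\frac{\eps t}{4\ell_0}\Big).
\]
The last term is $O(1/t)$ for the weight \eqref{weights}, and it decays exponentially for $\psi=1+\tanh$. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $M=\|u_0\|^2$ and fix $\eps\in(0,1]$. For large $T$, use Theorem \ref{T2} on $[T,2T]$ with the weight \eqref{weights}, $\ell=\eps T$ and $x_0=0$. We get
\begin{equation}\label{mean}
\frac1T\int_T^{2T}\Big(\|D_x^{\alpha/2}(\phi u)\|^2+\|\phi\,(v-s_yu)\|^2\Big)dt\le4\pi M\eps.
\end{equation}
For these times, $\phi^2\ge\frac1{10}$ on $\{|s|\le\eps T\}$. For large $T$ this set contains $\{|s|\le R(T)+1\}$. By \eqref{comm2}, which extends to $L^2$ functions by mollification, the upper limit in \eqref{layer1} is at most $CM\eps$. As $\eps$ is arbitrary, \eqref{layer1} follows.

For each $y$, split a function $f$ at the frequency $|\xi|=\theta$, and apply Bernstein's inequality to the low part. This gives
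\begin{equation}\label{uncert}
\sup_{a\in\R}\int_{|s-a|\le1}f^2\le C\big(\theta\|f\|^2+\theta^{-\alpha}\|D_x^{\alpha/2}f\|^2\big).
\end{equation}
Take $f=\phi u$ and $\theta=\eps^{1/(\alpha+1)}$. By \eqref{mean}, the upper limit in \eqref{layer2} is at most $CM\eps^{1/(\alpha+1)}$. Now let $\eps\to0$. \qed

\subsection{Proof of Corollary \ref{C1}}
Let $M=\|u_0\|^2>0$. Fix $R_1\ge1$ such that, for all $t\ge0$, at least half of the mass lies in $|x-x(t)|\le R_1$. Let $\eps\in(0,1]$.

Apply Theorem \ref{T2} with $s=x$, $\ell=\ell_0$ and $x_0=x(t_1)-\eps t_1+B$. By hypothesis, the right side of \eqref{mono} tends to zero as $B\to\infty$, uniformly in $t_1$. The left side is at least $\psi(0)M/2$ if $x(t_2)-R_1\ge\eps t_2+x_0$. Hence
\begin{equation}\label{speed}
x(t_2)\le x(t_1)+\eps(t_2-t_1)+C_\eps,\qquad 0\le t_1\le t_2.
\end{equation}

Suppose that $\limsup x(t)/t\ge0$. Then $x(2T)\ge-\eps T$ for arbitrarily large $T$. For such $T$, apply \eqref{speed} on $[0,t]$ and on $[t,2T]$. If $T$ is large enough, we get $|x(t)|+R_1\le3\eps T$ for all $t\in[T,2T]$.

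The weight in \eqref{mean} therefore satisfies $\phi^2\ge\frac1{26}$ on $|x-x(t)|\le R_1$. By \eqref{mean}, there is $t\in[T,2T]$ at which $\|D_x^{\alpha/2}(\phi u)\|^2\le4\pi M\eps$. At that time \eqref{uncert} gives
\[
\frac M2\le CR_1M\eps^{1/(\alpha+1)},
\]
with $C$ and $R_1$ independent of $\eps$. This is false for small $\eps$. \qed

\end{document}
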